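\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\loss}{loss}

\begin{document}

\title{The cop number of planar directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  By a theorem of Aigner and Fromme, three cops can catch a robber on any
  connected planar graph.  For strongly connected planar directed graphs on
  $n$ vertices, Loh and Oh showed that four cops may be needed and that
  $O(\sqrt n)$ always suffice, and they asked whether a constant number is
  enough.  We show that it is not, and that the largest cop number of such
  a digraph is $2^{\Theta(\sqrt{\log n})}$.  The lower bound comes from a
  recursive construction which lets the robber cross many one-way roads in
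  safety.  The upper bound comes from a strategy which turns the robber's
  detours into a head start for the cops.
\end{abstract}

\section{Introduction}

The game of \emph{Cops and Robbers}\/ was introduced by Nowakowski and
Winkler \cite{NW} and by Quilliot \cite{Quilliot}.  One player places $k$
cops on vertices of a graph, several to a vertex if desired, and the other
then places a robber.  The two sides move alternately, cops first, with full
information.  In a move, each piece of the moving side either stays where it
is or crosses one edge.  The cops win if one of them ever shares a vertex
with the robber, and the \emph{cop number}\/ of the graph is the least $k$
for which they can force a win.

Aigner and Fromme \cite{AF} proved that connected planar graphs have cop
number at most three, and a large literature has grown from their paper (see
the book \cite{BN}).  Its best known problem is Meyniel's conjecture that
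$O(\sqrt n)$ cops suffice on every connected $n$-vertex graph, towards which
Erde \cite{Erde} recently proved the bound $O(n^{3/4}\log n)$.  Frieze,
Krivelevich, and Loh \cite{FKL} considered the game on directed graphs,
where edges may only be crossed forwards, and showed that the essential case
is that of strongly connected digraphs.

Planar digraphs were first studied by Loh and Oh \cite{LO}.  They
constructed a strongly connected planar digraph with cop number at least
four, deduced an upper bound of $O(\sqrt n)$ from the Planar Separator
Theorem, and asked whether the cop number is bounded by a constant.  The
question was raised again by Bonato and Mohar \cite{BM}, and by Khatri et
al.\ \cite{Khatri}, who showed that two cops suffice on strongly connected
outerplanar oriented graphs.  To our knowledge, neither of the two bounds
has been improved.  Our first result answers the question in the negative.

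\begin{theorem}
  \label{thm:main}
  There is a constant $c>0$ such that, for every sufficiently large $n$,
  some strongly connected planar digraph with $n$ vertices and no
  antiparallel edges has cop number at least $2^{c\sqrt{\log n}}$.
\end{theorem}

From \cite{LO} we take the idea that a cop who enters a long one-way path is
committed to it, and that the robber can profit by deciding afterwards.  The
difficulty in going further is that a planar digraph cannot offer the robber
many choices everywhere unless his routes cross, and a crossing lets a cop
change routes.  We protect each crossing by splitting the robber's route
into many copies just before it, and we merge the copies again through
carefully chosen delays.  Nesting these two operations allows him to cross
$2^j$ roads against $k$ cops, using $k^{O(j)}$ vertices.  A different
recursion over scales was used by Balister, Bollob\'as, Narayanan, and Shaw
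\cite{BBNS} for a fast robber on the grid.

Our second result shows that the construction is best possible, up to the
constant in the exponent.

\begin{theorem}
  \label{thm:upper}
  There is a constant $C$ such that every strongly connected planar digraph
  with $n$ vertices has cop number at most $2^{C\sqrt{\log n}}$.
\end{theorem}

The maximum cop number is therefore $2^{\Theta(\sqrt{\log n})}$, which is
larger than every power of $\log n$ and smaller than every positive power of
$n$.  We do not determine the constant in the exponent.

The proof of Theorem \ref{thm:upper} keeps a large group of cops behind the
robber.  Whenever he fails to follow a shortest path he loses time, and
these cops can use that time to get ahead of him.  We show that they can
then confine him to a much smaller set of vertices, until his total loss of
time has grown by a large factor.  As in \cite{AF}, cops are assigned to
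shortest paths, and as in Thorup's work on distance oracles \cite{Thorup},
the paths are chosen to separate the digraph.  We also use Matou\v sek's
separator theorem for string graphs \cite{Matousek}, inside a greedy
elimination of robber trajectories of the kind that appears in \cite{Erde}.

Section \ref{sec:construction} describes the digraph for Theorem
\ref{thm:main}, and Section \ref{sec:analysis} gives the robber's strategy
on it.  Theorem \ref{thm:upper} is proved in Section \ref{sec:upper}, which
can be read independently.

Throughout, logarithms are to base 2, and $d(x,y)$ is the length of a
shortest directed path from $x$ to $y$.  Time 0 is the moment after the
cops' first move, and each later unit of time consists of a robber move
followed by a cop move.  We write $r_t$ for the robber's position at time
$t$.  Since cops may stand still, the robber survives his $t$-th move and
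the reply to it provided that no cop is able to be at $r_t$ at time $t$.

\section{Construction}
\label{sec:construction}

Fix the number $k\ge1$ of cops, and let $K=k+1$ and $J=\lceil 3\log K\rceil$.
We describe a planar digraph whose \emph{arcs}\/ have positive integer
lengths.  An arc of length $\ell$ stands for a directed path of $\ell$
edges, and the game is played on the resulting subdivision $D$.  Certain
arcs are designated as \emph{lanes}.  Each lane is the only arc entering its
head, and has length at least $W$, where $W$ is an integer specified below.

Our first building block merges many lanes into $K$ lanes.  Given integers
$p\ge1$ and $\lambda\ge W$, put
\[
  \Gamma=Kp^2+p, \qquad \Lambda=\lambda+\Gamma .
\]
The \emph{funnel}\/ $F(p,\lambda)$, shown in Figure \ref{fig:funnel},
contains a grid of vertices $(i,a)$, with \emph{columns}\/ $1\le i\le p$ and
\emph{rows}\/ $0\le a\le K$.  There is an arc of length $ip$ from $(i,a)$ to
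$(i,a+1)$ for $a<K$, and an arc of length 1 from $(i,a)$ to $(i+1,a)$ for
$i<p$ and $a\ge1$.  The $i$-th \emph{entry lane}\/ ends at $(i,0)$ and has
length $(p+1-i)\Lambda$.  The vertices $(p,1),\dots,(p,K)$ are the
\emph{exits}, and each will be the tail of one \emph{exit lane}.  No other
arcs will meet the grid.  Thus, columns further to the right are reached
sooner, but are slower to climb.  The \emph{interior}\/ of the funnel
consists of the subdivided grid and the entry lanes, without their tails.

\begin{figure}[htbp]\centering
\begin{minipage}[b]{.42\textwidth}\centering
\begin{tikzpicture}[>=stealth,scale=.8]
  \foreach \i in {1,2,3,4}{
    \draw[->,dashed] (\i,{-2.2+0.4*\i}) -- (\i,-0.1);
    \foreach \a in {0,1,2,3}{\fill (\i,\a) circle (2pt);}
    \foreach \a in {0,1,2}{\draw[->] (\i,\a) -- (\i,{\a+0.9});}
  }
  \foreach \a in {1,2,3}{
    \foreach \i in {1,2,3}{\draw[->] (\i,\a) -- ({\i+0.9},\a);}
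    \draw[->,dashed] (4,\a) -- (5.2,\a);
  }
  \draw[line width=2pt] (2,0) -- (2,2) -- (4,2);
\end{tikzpicture}
\caption{A funnel, with a route for the robber.  Lanes are dashed.}
\label{fig:funnel}
\end{minipage}\hspace{.08\textwidth}
\begin{minipage}[b]{.42\textwidth}\centering
\begin{tikzpicture}[>=stealth,scale=.8]
  \fill (0,0) circle (2pt);
  \draw[->,dashed] (0,0) -- (0,0.8);
  \draw (-1.6,0.8) rectangle (1.6,1.8);
  \node at (0,1.45) {$Z_j$};
  \foreach \x in {-1.2,1.2}{
    \draw[->,dashed] (\x,1.8) -- (\x,2.4);
    \draw ({\x-0.9},2.4) rectangle ({\x+0.9},3.4);
    \node at (\x,3.05) {$Z_j$};
    \draw[->,dashed] ({\x-0.5},3.4) -- ({\x-0.5},4);
    \draw[->,dashed] ({\x+0.5},3.4) -- ({\x+0.5},4);
  }
  \draw (-2.1,4) rectangle (2.1,4.8);
  \node at (0,4.4) {funnel};
  \draw[->,dashed] (-0.6,4.8) -- (-0.6,5.3);
  \draw[->,dashed] (0.6,4.8) -- (0.6,5.3);
  \draw[dotted,thick] (-2.8,1.05) -- (2.8,1.05);
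  \draw[dotted,thick] (-2.8,2.65) -- (2.8,2.65);
\end{tikzpicture}
\caption{One of the $K$ branches of $Z_{j+1}$.  Gates are dotted.}
\label{fig:bridge}
\end{minipage}
\end{figure}

Our second building block lets the robber cross other routes.  The
\emph{bridge}\/ $Z_j$ has one \emph{entrance}, $q_j$ \emph{exits}, and $2^j$
disjoint sequences of vertices called \emph{gates}, where $q_0=K$ and
$q_j=K^2$ for $j\ge1$.  Again, each exit will be the tail of one lane.  The
definition uses numbers $T_j$ and $\lambda_j$, given by $T_0=1$ and
\[
  \lambda_j=2W+2T_j, \qquad
  T_{j+1}=\lambda_j+(K^4+1)(\lambda_j+K^9+K^4).
\]
In $Z_0$, the entrance sends an arc of length 1 to each of $K$ vertices.
These are the exits, and they also form the only gate.

The bridge $Z_{j+1}$ consists of a new entrance and $K$ \emph{branches},
placed side by side (see Figure \ref{fig:bridge}).  In each branch, a lane
of length $W$ leads from the new entrance to the entrance of a
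\emph{lower}\/ copy of $Z_j$.  From each exit of the lower copy, a lane of
length $W$ leads to the entrance of a separate \emph{upper}\/ copy of $Z_j$.
The $q_j^2$ exits of these upper copies are, from left to right, the tails
of the entry lanes of a funnel $F(q_j^2,\lambda_j)$.  The exits of $Z_{j+1}$
are the exits of its $K$ new funnels.  For $1\le g\le 2^j$, gate $g$ of
$Z_{j+1}$ is obtained by concatenating the $g$-th gates of all lower copies
from left to right, and gate $2^j+g$ is obtained in the same way from all
upper copies.

By induction, $Z_j$ has a plane drawing in a rectangle, with its entrance on
the bottom side and its exit lanes leaving through the top, such that each
gate lies on its own horizontal line, and that line meets the drawing only
in the vertices of the gate.  (The exit lanes of a funnel turn upwards to
the right of its grid, in nested fashion.)  Let $S_j$ be the number of
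vertices of $Z_j$ before subdivision.  It does not depend on $W$, and
\[
  S_{j+1}\le 1+K(1+K^2)S_j+K(K+1)K^4\le K^8S_j ,
\]
so $S_j\le K^{8j+2}$.  We now set $W=2K^3S_J+1$.

To assemble $D$, place $K^2$ vertices, called \emph{hubs}, on a vertical
line.  To each pair $(h,a)$, where $h$ is a hub and $1\le a\le K$, assign a
height and a vertical strip to the right of the hubs.  The $K^3$ heights are
distinct, and those with the same $h$ are consecutive.  The $K^3$ strips are
disjoint, and those with the same $a$ are consecutive.  The \emph{road}\/
$(h,a)$ leaves $h$ and runs to the right at its height until it reaches its
own strip.  There it ends at the entrance of a copy $Z(h,a)$ of $Z_J$, which
extends up the strip to above all of the roads.

Fewer than $K^3\le 2^J$ roads need to pass across $Z(h,a)$.  We stretch this
bridge vertically so that each of them runs along a different gate.
Formally, the road $(h,a)$ is the path of arcs of length 2 which starts at
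$h$, visits from left to right the vertices of all the gates along which it
runs, and ends at the entrance of $Z(h,a)$.  Distinct roads can share only a
hub, and every road has length less than $W$.

Finally, for each $a$, place a funnel $F_a=F(K^4,W+T_J)$ above the strips
with second coordinate $a$.  Its entry lanes start at the $K^4$ exits of the
bridges in those strips.  Join the $K^2$ exits of $F_1,\dots,F_K$
bijectively to the hubs by nested lanes of length at least $W$, which pass
over the top of the picture and reach the hubs from the left.

The resulting digraph $D$ is planar and has no antiparallel edges.  Every
vertex lies on a directed walk from a hub to a hub.  Also, each hub can
reach every $F_a$, and each entry lane of a funnel can reach all of its
exits, so each hub can reach every other.  Hence $D$ is strongly connected.
Since $T_{j+1}\le K^{O(1)}(T_j+W)$, we have $T_J\le K^{O(J)}$.  So if the
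lanes into the hubs have length exactly $W$, there are $K^{O(J)}$ arcs, each
of length at most $K^{O(J)}$, and
\begin{equation}
  \label{eq:size}
  |V(D)|\le K^{O(J)}=2^{O(\log^2K)} .
\end{equation}
Any larger number of vertices can be obtained by lengthening one of those
lanes.

\section{Analysis}
\label{sec:analysis}

We now show that the robber can evade $k$ cops on $D$.  Call a lane
\emph{clear}\/ if there is no cop on it, including at its ends.  A robber at
the tail of a clear lane can walk safely to its head, because a cop can only
enter the lane behind him.  We first show that a funnel is safe if it was
empty sufficiently recently.

\begin{lemma}
  \label{lem:funnel}
  Suppose that the interior of a funnel $F(p,\lambda)$ in $D$ contains no
  cop at time $t_0$, and that the robber is at the tail of a clear entry
  lane at a time $t_1\in[t_0,t_0+\lambda]$.  Then he can safely reach the
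  tail of a clear exit lane by time $t_1+(p+1)\Lambda$.
\end{lemma}

\begin{proof}
  Let the robber be at the $i$-th entry lane.  He walks along it and reaches
  $(i,0)$ at time $\tau=t_1+(p+1-i)\Lambda$.  He will climb column $i$
  without stopping until some row $a\ge1$, and then run along that row to
  its exit.  This ends before time $\tau+\Gamma\le t_1+(p+1)\Lambda$.  Every
  entry lane is longer than $\Gamma$, and columns to the right are slower,
  so his route is a shortest path in $D$ from $(i,0)$.

  Any cop who reaches the grid must traverse a whole entry lane, starting at
  time $t_0$ or later.  If he uses a lane $i'<i$, he arrives no earlier than
  $t_0+(p+2-i)\Lambda\ge\tau+\Gamma$, which is too late to matter.  If he
  uses lane $i$, he must start after time $t_1$, since that lane is longer
  than $\lambda$ and was clear at time $t_1$.  Consequently, every cop who
  visits column $i$ before time $\tau+\Gamma$ has passed through $(i,0)$
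  later than the robber.  Such a cop reaches each vertex of the robber's
  route later than the robber does, if at all.  In particular, the climb is
  safe.

  The climbing robber reaches $(i,a)$ at time $\tau_a=\tau+aip$.  Say that a
  cop \emph{threatens}\/ row $a$ if, at that time, he is on the exit lane of
  row $a$, or can reach some $(i',a)$ with $i'>i$ in fewer than $p$ moves
  without visiting column $i$.  If no cop threatens row $a$, the robber can
  run along it safely, and its exit lane is clear when he gets there.  There
  are $k+1$ rows to choose from, so it suffices to show that no cop
  threatens two rows $a<b$.

  Such a cop would have a path of length less than
  $\tau_b-\tau_a+p\le\Gamma$ from his position at time $\tau_a$ to row $b$.
  This path is too short to contain a whole entry lane.  So at time $\tau_a$
  he is not on the exit lane of row $a$ beyond its tail.  As he threatens
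  row $a$, he must then be in a column or entry lane with index greater than
  $i$, and not above row $a$.  His path to row $b$ therefore contains $b-a$
  vertical arcs of length at least $(i+1)p$.  Their total length is at least
  $\tau_b-\tau_a+p$, a contradiction.
\end{proof}

In contrast, a bridge is safe wherever the cops are.  They may enter it at
any time through its gates, but they cannot occupy the funnels of all its
branches in advance.

\begin{lemma}
  \label{lem:bridge}
  Suppose that at time $t$ the robber is uncaught at the entrance of a copy
  of $Z_j$ in $D$.  Then by time $t+T_j$ he can safely reach an exit of this
  copy, at a moment when the lane leaving that exit is clear.
\end{lemma}

\begin{proof}
  We use induction on $j$.  An exit of $Z_0$ has at most one in-neighbor
  other than the entrance, namely the midpoint of an arc of a road.
  Associate with each exit this in-neighbor, if it exists, and all vertices
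  of the lane leaving the exit.  These $K$ sets are disjoint, so one of them
  contains no cop.  The robber steps to the corresponding exit, and its lane
  is still clear at time $t+1$.

  In $Z_{j+1}$, the robber chooses a branch which has no cop on its first
  lane or in the interior of its final funnel.  This is possible because
  each cop rules out at most one branch.  He walks along the first lane,
  crosses the lower copy of $Z_j$ by the inductive hypothesis, walks along
  the resulting clear lane, and crosses an upper copy in the same way.  By
  time $t+2W+2T_j=t+\lambda_j$, he is at the tail of a clear entry lane of
  the funnel $F(q_j^2,\lambda_j)$.  Lemma \ref{lem:funnel} applies with
  $t_0=t$, and since $q_j^2\le K^4$, it brings him to a clear exit lane by
  time $t+T_{j+1}$.
\end{proof}

It remains to check that the bridges do not help a cop to watch several
roads at once.

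\begin{lemma}
  \label{lem:road}
  Let $h$ be a hub.  The directed paths of length less than $W$ which start
  at a given vertex and avoid $h$ meet at most one of the $K$ roads leaving
  $h$.  If the given vertex is in the interior of a funnel, they meet no
  road.
\end{lemma}

\begin{proof}
  None of these paths contains a whole lane.  If the given vertex is inside
  a lane, then a path can only reach a road through the head of that lane,
  so we may start from the head instead.  It is thus enough to consider
  paths which use no edge of any lane.  From the grid of a funnel, such a
  path cannot leave the grid.  From the entrance of a copy of $Z_0$, it can
  enter only one gate, and so at most one road.  From the entrance of any
  larger bridge, it cannot move.  From another hub, it can only follow the
  roads of that hub.  Finally, from any other vertex of a road it can only
  follow that road, and from a vertex of an unused gate it cannot move.
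\end{proof}

These three lemmas give the robber a way to travel from hub to hub forever.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  The lanes into the $K^2$ hubs are disjoint, so the robber can start at a
  hub whose incoming lane is clear.  He is then uncaught at time 0.

  Suppose that he is uncaught at a hub $h$ at time $t$.  Say that a cop
  \emph{spoils}\/ the index $a$ if he is in the interior of $F_a$, or if he
  can reach the road $(h,a)$ in fewer than $W$ moves without visiting $h$.
  By Lemma \ref{lem:road}, each cop spoils at most one index, so some $a$ is
  not spoiled.  The robber runs along the road $(h,a)$, which takes fewer
  than $W$ moves.  A cop could only meet him by passing through $h$ after
  time $t$.  But the only paths of length less than $W$ from $h$ to this
  road follow the road itself, so such a cop stays behind him.

  The robber thus reaches the entrance of $Z(h,a)$.  By Lemma
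  \ref{lem:bridge}, he reaches the tail of a clear entry lane of $F_a$ by
  time $t+W+T_J$.  The interior of $F_a$ contained no cop at time $t$, so
  Lemma \ref{lem:funnel} brings him to a clear exit lane, and this lane
  takes him to a hub.  He can repeat this indefinitely, and so $D$ has cop
  number at least $K$.  By \eqref{eq:size} and the sentence following it,
  for all large $n$ we can arrange that $D$ has exactly $n$ vertices and
  $K\ge 2^{c\sqrt{\log n}}$, where $c>0$ is an absolute constant.
\end{proof}

\section{Upper bound}
\label{sec:upper}

We use two separator theorems.  The first is a standard form of the
fundamental cycle lemma of Lipton and Tarjan \cite{LT}; see
\cite[Section 2]{Thorup}.

\begin{theorem}[Lipton and Tarjan]
  \label{thm:LT}
  Given a planar graph with a rooted spanning tree and a set $R$ of
  vertices, there are three paths in the tree, each starting at the root,
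  such that after their vertices are deleted, every component contains at
  most $|R|/2$ vertices of $R$.
\end{theorem}

The second is stated in \cite{Matousek} for intersection graphs of curves in
the plane.  These include the graphs below, since a connected plane graph
can be traced by a curve (see \cite[Section 1]{Lee}).

\begin{theorem}[Matou\v sek]
  \label{thm:string}
  There is a constant $C_0\ge1$ with the following property.  Let $H$ be the
  intersection graph of a finite family of connected subgraphs of a planar
  graph, and suppose that $H$ has $E\ge2$ edges.  Then one can delete at
  most $C_0\sqrt E\log E$ vertices from $H$ so that every remaining
  component has at most $\frac23|V(H)|$ vertices.
\end{theorem}

For the rest of the paper, $D$ is any strongly connected planar digraph,
with vertex set $V$ of size $n\ge2$.  Put
\[
  s=\max\left\{4,\ \lfloor\sqrt{\log n}\rfloor+1\right\}, \qquad B=2^s,
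\]
so that $n<B^s$ and $\log n<s^2\le B$.  A cop at $x$ is \emph{within $L$ of
the robber}\/ at time $t$ if $d(x,r_t)\le L$.  Such a cop can stay within
$L$ forever, by stepping along a shortest path towards the robber on each
turn.  Most of our work goes into halving this distance.

\begin{lemma}
  \label{lem:halve}
  There is an integer $M=B^{O(1)}$ such that for every integer $L$ with
  $1\le L\le n$, if $M$ cops are within $L$ of the robber, then they can
  force one of their number to come within $\lfloor L/2\rfloor$ of him.
\end{lemma}

Fix $L$, and let $\Delta=\lfloor L/2\rfloor$.  We describe a strategy for
the cops, and until Lemma \ref{lem:halve} is proved, we assume for
contradiction that the robber plays against it so that no cop ever comes
within $\Delta$ of him.  For times $t\le t'$, define
\[
  \loss(t,t')=t'-t-d(r_t,r_{t'})\ge0 .
\]
The triangle inequality gives
\begin{equation}
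  \label{eq:super}
  \loss(t,t'')\ge\loss(t,t')+\loss(t',t'')
  \qquad\text{for } t\le t'\le t''.
\end{equation}
Divide the play into \emph{stages}.  A stage beginning at time $\sigma$ ends
at the first time $t$ with $\loss(\sigma,t)>\Delta$, and the next stage
begins at $t$.  Each stage has loss at least $L/2$, and lasts at most
$n+\Delta\le2n$ units of time.  Our strategy will run for at most $4B^3$
stages.

Cops who have not been given a task stay within $L$ of the robber.  At the
beginning $\sigma$ of a stage, we may \emph{open a post}\/ at a vertex $x$,
by sending $B^5$ of these cops to $x$.  They are all there by time
$\alpha=\sigma+L+d(r_\sigma,x)$, and we denote the post by $(x,\alpha)$.
One of them will stay at $x$ permanently.

Each stage is further divided into \emph{legs}, the first of which begins
with the stage.  For a leg beginning at time $t'$, call a time $t\ge t'$
\emph{exposed}\/ if some post $(x,\alpha)$, opened at or before time $t'$,
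satisfies
\begin{equation}
  \label{eq:exposed}
  \max\{t',\alpha\}+d(x,r_t)\le t .
\end{equation}
In other words, a cop who left the post no earlier than the start of the leg
could have met the robber at time $t$.  The time $t'$ itself is not exposed,
as the robber has not been caught, and every time after an exposed time is
exposed.  The leg ends at its first exposed time or at the end of the stage,
whichever is earlier, and the next leg begins then.

The cops do not know the robber's route in advance, so an exposed time need
not lead to a capture.  The next lemma shows that they can nevertheless make
such times rare.

\begin{lemma}
  \label{lem:legs}
  By dispatching at most three cops from the posts in each leg, the cops can
  ensure that every stage has at most $s^2$ legs.
\end{lemma}

\begin{proof}
  Consider a stage beginning at time $\sigma$.  At the start of each of its
  legs, we have a set $R$ which contains the robber's position from then
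  until just before the end of the stage.  Initially $R=V$.

  Suppose that a leg begins at time $t'$, with the robber at $w$.  Take a
  spanning tree of shortest directed paths out of $w$, and apply Theorem
  \ref{thm:LT} to this tree and $R$ in the underlying graph of $D$.  Let $Q$
  be one of the three resulting paths.  Call a vertex $q$ of $Q$
  \emph{accessible}\/ if some open post $(x,\alpha)$ satisfies
  \[
    \max\{t',\alpha\}+d(x,q)\le t'+d(w,q)+\Delta .
  \]
  If $Q$ has an accessible vertex, dispatch a cop from a corresponding post
  to the first one, $q_0$.  He waits there if necessary, and then walks
  along $Q$ so as to be at each vertex $q$ from $q_0$ onwards at time
  exactly $t'+d(w,q)+\Delta$.

  Suppose that the robber is at a vertex $q$ of $Q$ at a time $t$ which is
  exposed for this leg and is earlier than the end of the stage.  By
  \eqref{eq:super} we have $\loss(t',t)\le\loss(\sigma,t)\le\Delta$, that
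  is,
  \[
    t'+d(w,q)\le t\le t'+d(w,q)+\Delta .
  \]
  Together with \eqref{eq:exposed}, this shows that $q$ is accessible, and
  that the cop assigned to $Q$ is due at $q$ between times $t$ and
  $t+\Delta$.  That cop is within $\Delta$ of the robber at time $t$,
  contrary to our assumption.

  Hence, if this leg is not the last of its stage, the robber avoids all
  three paths from the end of the leg until just before the end of the
  stage.  During this period he stays in one component of the graph left by
  deleting them, and we replace $R$ by its intersection with that component.
  This at least halves $|R|$ and leaves $R$ nonempty.  The number of legs is
  therefore at most $\log n+1<s^2+1$.
\end{proof}

From now on, the cops always play as in Lemma \ref{lem:legs}.  They dispatch
at most $12s^2B^3<B^5$ cops in total, so no post is ever emptied.

We next decide where to open posts.  Fix a vertex $u$ and a number
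$\delta>0$.  Define the \emph{excess}\/ of an ordered pair of vertices by
\[
  e(x,y)=d(u,x)+d(x,y)-d(u,y)\ge0 .
\]
Then $e(x,y)\le e(x,z)+e(z,y)$ for every $z$, with equality if $z$ lies on a
shortest path from $x$ to $y$.  A \emph{chain}\/ from $w_1$ to $y_m$ is a
sequence of $m\le B^5$ pairs $(w_1,y_1),\dots,(w_m,y_m)$, called
\emph{links}, such that each $w_{i+1}$ is equal to $y_i$ or is an
out-neighbor of it, and
\[
  \sum_{i=1}^m e(w_i,y_i)\le 2B\delta .
\]
A set $X\subseteq V$ \emph{blocks}\/ a chain if there are $x\in X$ and a
link $(w,y)$ of the chain with
\begin{equation}
  \label{eq:block}
  d(x,y)\le d(w,y) \qquad\text{and}\qquad e(x,y)\le e(w,y)+\delta .
\end{equation}
The first inequality says that a cop at $x$ can reach $y$ in time.  The
second will ensure that he can get to $x$ early enough to do so.

\begin{lemma}
  \label{lem:local}
  There is an integer $P=B^{O(1)}$ such that for all $u$, $\delta$, and
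  $Y\subseteq V$, some set $X$ of at most $P$ vertices has the following
  property.  For each vertex $v$, the chains from $v$ which are not blocked
  by $X$ end in at most $|Y|/B$ different vertices of $Y$.
\end{lemma}

\begin{proof}
  Fix a shortest directed path between each ordered pair of vertices, and
  identify each link with its path.  The \emph{trace}\/ of a chain is the
  union of its links and the edges joining consecutive links.  It is a
  connected subgraph of the underlying planar graph.

  For each chain $\omega$, we define a set $X(\omega)$.  Along a link
  $(w,y)$, the quantity $\lfloor e(w,z)/\delta\rfloor$ is nondecreasing in
  $z$.  Put into $X(\omega)$ the first vertex at which each of its values is
  attained, and do this for every link.  Then $|X(\omega)|\le B^5+2B$, and
  $X(\omega)$ blocks $\omega$ because it contains $w_1$.

  We claim that if the traces of $\omega$ and $\omega'$ share a vertex $z$,
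  then $X(\omega')$ blocks $\omega$ or $X(\omega)$ blocks $\omega'$.
  Indeed, let $z$ lie on the link $(w,y)$ of $\omega$ and on the link
  $(w',y')$ of $\omega'$.  By symmetry, suppose that $d(w',z)\le d(w,z)$.
  There is a vertex $x\in X(\omega')$ on the second link, no later than $z$,
  with $e(x,z)<\delta$.  Then
  \[
    d(x,y)\le d(w',z)+d(z,y)\le d(w,y), \qquad
    e(x,y)\le e(x,z)+e(z,y)\le\delta+e(w,y),
  \]
  which proves the claim.

  Put $\rho=B^7$, $b=B\rho$, and $\varepsilon=(128C_0b^2\rho)^{-2}$.  There
  are at most $2n^{2B^5}<2^\rho$ chains.  Starting with all of them and with
  $X=\emptyset$, we discard chains in steps until none remain.  Suppose that
  $N\ge1$ remain.  If for some remaining chain $\omega$ the set $X(\omega)$
  blocks at least $\varepsilon N$ of them, then add $X(\omega)$ to $X$ and
  discard those chains.  There are at most $\lceil\rho/\varepsilon\rceil$
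  steps of this kind, so in the end $|X|$ is at most
  $P=(B^5+2B)\lceil\rho/\varepsilon\rceil=B^{O(1)}$.

  Otherwise, $N>1/\varepsilon>8b$, and by the claim, the intersection graph
  $H$ of the $N$ remaining traces has fewer than $\varepsilon N^2$ edges.
  Apply Theorem \ref{thm:string} to each component of $H$ with more than
  $N/(4b)$ vertices, and repeat until there are no such components.  (These
  components have at least three vertices, and so at least two edges.)  Each
  round treats fewer than $4b$ components, and there are at most
  $1+\log_{3/2}(4b)\le4b$ rounds.  The total number of vertices deleted from
  $H$ is thus at most
  \[
    16b^2\cdot C_0\sqrt{\varepsilon}\,N\cdot2\rho=N/4 .
  \]
  For each surviving component, call the union of its traces a
  \emph{cluster}.  The clusters are pairwise vertex-disjoint, so fewer than
  $b$ of them contain more than $|Y|/b$ vertices of $Y$, and these account
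  for at most $N/4$ chains.  Record all the other clusters, and discard the
  chains in their components.  This discards at least $N/2$ chains, so there
  are at most $\rho$ steps of this second kind.

  Now consider a chain from $v$ which is not blocked by the final set $X$.
  It was discarded in a step of the second kind, so its trace lies in a
  recorded cluster containing $v$.  Each step records at most one such
  cluster.  The ends of all these chains therefore lie in a union of at most
  $\rho$ clusters, which contains at most $\rho|Y|/b=|Y|/B$ vertices of $Y$.
\end{proof}

The following induction is the heart of the strategy.  It has one parameter
for the size of the robber's territory, and one for the time he has lost.

\begin{lemma}
  \label{lem:pascal}
  Let $0\le i\le s$ and $0\le j\le2s$.  Suppose that a stage begins at time
  $\sigma$, and let $Y\subseteq V$ satisfy $|Y|<B^i$.  By opening at most
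  $(2^{i+j}-1)P$ posts, the cops can ensure that one of the next $2^{i+j+2}$
  stages ends at a time $t$ with
  \[
    r_t\notin Y \qquad\text{or}\qquad \loss(\sigma,t)\ge2LB^j .
  \]
\end{lemma}

\begin{proof}
  We use induction on $i+j$.  If $i=0$, then $Y$ is empty and one stage
  suffices.  If $j=0$, then four stages suffice, by \eqref{eq:super}.

  Let $i,j\ge1$.  Apply Lemma \ref{lem:local} to $Y$ with $u=r_\sigma$ and
  $\delta=LB^{j-1}$, and open a post at each vertex of the resulting set
  $X$.  Then follow the strategy for $(i,j-1)$ and $Y$, starting at time
  $\sigma$, and let $\sigma'$ be the time at which it succeeds.  We are done
  if $r_{\sigma'}\notin Y$, so suppose that
  \begin{equation}
    \label{eq:lead}
    \loss(\sigma,\sigma')\ge2\delta\ge L+\delta .
  \end{equation}
  Let $Y'$ be the set of vertices of $Y$ which are ends of chains from
  $r_{\sigma'}$ not blocked by $X$.  Then $|Y'|\le|Y|/B<B^{i-1}$.  Follow
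  the strategy for $(i-1,j)$ and $Y'$, starting at time $\sigma'$, and let
  $t$ be the time at which it succeeds.  In total, we have used at most
  $2^{i+j+2}$ stages and $P+2(2^{i+j-1}-1)P=(2^{i+j}-1)P$ posts.

  We are done if $\loss(\sigma,t)\ge2LB^j=2B\delta$, so suppose not.  Then
  also $\loss(\sigma',t)<2LB^j$, and hence $r_t\notin Y'$.  To conclude that
  $r_t\notin Y$, it suffices to exhibit a chain from $r_{\sigma'}$ to $r_t$
  which is not blocked by $X$.

  Let $\sigma'=t_1<t_2<\dots<t_m=t$ be the times from $\sigma'$ to $t$ at
  which legs begin.  By Lemma \ref{lem:legs}, we have
  $m\le s^22^{i+j+1}+1\le B^5$.  Take the links $(r_{t_g},r_{t_{g+1}-1})$
  for $1\le g<m$, followed by $(r_t,r_t)$.  Each of them has the form
  $(w,y)=(r_{t'},r_{t''})$, where a leg begins at $t'$, and $t''\ge t'$ is
  not exposed for that leg.  Since $t''-t'\ge d(w,y)$, we have
  \[
    e(w,y)\le t''-t'+d(u,w)-d(u,y)=\loss(\sigma,t'')-\loss(\sigma,t').
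  \]
  As $\loss(\sigma,\cdot)$ is nondecreasing, the total excess of the links
  is at most $\loss(\sigma,t)<2B\delta$.  So they form a chain.

  Suppose that $x\in X$ satisfies \eqref{eq:block} for one of these links,
  and let $\alpha=\sigma+L+d(u,x)$ be the arrival time of its post.  The
  first inequality in \eqref{eq:block} gives $t'+d(x,y)\le t''$.  The second
  gives
  \begin{align*}
    \alpha+d(x,y)
      &=\sigma+L+d(u,y)+e(x,y)\\
      &\le\sigma+L+\delta+d(u,w)+d(w,y)\\
      &\le t'+d(w,y)\le t'',
  \end{align*}
  where the last line uses $\loss(\sigma,t')\ge L+\delta$, which follows
  from \eqref{eq:lead}.  Thus $t''$ is exposed, a contradiction.  The chain
  is therefore not blocked, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:halve}]
  Apply Lemma \ref{lem:pascal} at the beginning $\sigma$ of the first stage,
  with $i=s$, $j=2s$, and $Y=V$.  This takes at most $4B^3$ stages and opens
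  fewer than $B^3P$ posts, so $M=B^8P$ cops are enough to carry it out.  The
  robber cannot leave $V$, so we reach a time $t$ with
  $\loss(\sigma,t)\ge2LB^{2s}\ge2^{2s^2+1}$.  On the other hand, since
  $s\ge4$,
  \[
    \loss(\sigma,t)\le t-\sigma\le4B^3\cdot2n<2^{s^2+3s+3}\le2^{2s^2+1}.
  \]
  This contradiction shows that some cop comes within $\Delta$ of the
  robber.
\end{proof}

Lemma \ref{lem:halve} brings only one cop closer, and it may leave the
others far away.  We finish by using those others again.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
  Let $L_i=\lfloor n/2^i\rfloor$.  We show by induction that for
  $0\le i\le\lfloor\log n\rfloor+1$, any $i(M-1)+1$ cops, starting from
  arbitrary positions, can bring one of their number within $L_i$ of the
  robber.  For $i=0$, this holds because $D$ is strongly connected.  For
  $i\ge1$, use the inductive hypothesis to bring cops within $L_{i-1}$ one
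  at a time, and let each of them stay within that distance once he has
  arrived.  While fewer than $M$ have arrived, at least $(i-1)(M-1)+1$ cops
  are free, so the process can continue.  When $M$ have arrived, Lemma
  \ref{lem:halve} brings one within $\lfloor L_{i-1}/2\rfloor=L_i$.

  For $i=\lfloor\log n\rfloor+1$ we have $L_i=0$, which means that the
  robber is caught.  The cop number of $D$ is thus at most
  $M(\log n+1)=B^{O(1)}=2^{O(\sqrt{\log n})}$.
\end{proof}

\end{document}
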